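\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbf X}
\newcommand{\KL}{\mathrm{KL}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{On the Exponentially Weighted Aggregate\\ with an Arbitrary Log-Concave Prior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well the exponentially weighted aggregate (EWA) can predict in Gaussian regression with fixed design when its prior has to be log-concave. For every symmetric convex parameter set, and at every temperature up to the Bayesian one, we give an entropy formula for the best attainable risk under the least favourable design. The formula is exact up to logarithmic factors. It also applies to non-convex sets that are sets of differences, and a companion formula describes the concentration of the pseudo-posterior. The upper bound holds for every bounded set and every design. It rests on a construction, by optimal transport, that turns any discrete prior into a log-concave one. The lower bound rests on a version of Fano's inequality for log-concave priors. A log-concave EWA always attains the entropy rate $r$ in dimension $N$ if its temperature, relative to the Bayesian one, is at most $(r/N)^{1/2}$. This threshold cannot be improved in general, except by logarithmic factors.
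\end{abstract}

\noindent\textit{MSC:} Primary 62J05; secondary 62C20, 52A23.\\
\textit{Keywords:} exponential weights, log-concave prior, oracle inequality, metric entropy, optimal transport, high-dimensional regression.

\section{Introduction}

This paper is concerned with prediction in the linear model
\begin{equation}\label{model}
y=\X\beta^\star+\sigma\xi,\qquad \xi\sim\mathcal N(0,I_n),
\end{equation}
where the design $\X\in\R^{n\times p}$ is deterministic and $\sigma>0$ is known. The loss is $\ell_n(\beta,\beta^\star)=\|\X(\beta-\beta^\star)\|^2/n$. The vector $\beta^\star$ is assumed to lie in a given set, which may express sparsity, low rank, smoothness or any other structure.

Given a prior $\pi_0$ and a temperature $\tau>0$, the exponentially weighted aggregate (EWA) is the mean $\hat\beta^{\rm EWA}$ of the pseudo-posterior
\begin{equation}\label{ewa}
\hat\pi_n(d\beta)\propto\exp\Big(-\frac{\|y-\X\beta\|^2}{2\tau\sigma^2}\Big)\pi_0(d\beta).
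\end{equation}
We normalise the temperature so that $\tau=1$ gives the Bayesian posterior. If $\pi_0\propto\exp(-{\rm Pen}/\tau)$, the limit $\tau\to0$ leads to penalised least squares. With discrete or heavy-tailed priors, the EWA satisfies optimal oracle inequalities whatever the design \citep{LB,DT,RT}, but the pseudo-posterior may then have many modes. Log-concave priors avoid this difficulty. They are to averaging what convex penalties are to minimisation, and it is natural to ask what they cost statistically.

The answer is partly known for particular priors. For sparse vectors and $\tau=1$, the posterior with the Laplace prior contracts too slowly \citep{CSV}; see \citet{BDPP} for other shrinkage priors. In the opposite direction, \citet{DGP} proved that the EWA with the Laplace prior satisfies the oracle inequality of the lasso with an additional term $2p\tau\sigma^2/n$, in our normalisation. Under a compatibility condition it is thus rate optimal for $s$-sparse vectors when $\tau$ is of order $s/p$. They proposed the study of priors built from other convex penalties. In nonparametric models, Laplace priors are optimal over some Besov balls on which all Gaussian priors fail \citep{ADH,AW}; see also \citet{DFG}. Each of these works treats a specified family of priors. For the whole log-concave class, three questions arise.
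\begin{description}
\item[Q1.] Given a parameter set and a temperature, what is the smallest risk of an EWA with a log-concave prior?
\item[Q2.] Which priors attain it?
\item[Q3.] Up to which temperature does log-concavity come at no cost?
\end{description}

We answer them up to logarithmic factors. In units of $\sigma^2/n$, the optimal rate is
\begin{equation}\label{intro}
\inf_{\rho\ge1}\Big\{\rho^2+H(\rho)+\max_{k\ge1}\big(\tau^2k\,H_k(\rho)^2\big)^{1/3}\Big\}.
\end{equation}
Here $H(\rho)$ is the metric entropy of the rescaled parameter set, and $H_k(\rho)$ is the entropy that remains when the $k$ most favourable directions are projected out. The first two terms form the classical entropy rate \citep{Birge,YB}. The third one is the price of log-concavity. As is customary for optimal rates of aggregation \citep{Tsy}, the upper bound holds for all normalised designs and the lower bound for a least favourable one. For convex sets with enough symmetries, the orthonormal design is least favourable.

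Two ideas lead to \eqref{intro}. For the upper bound, we transport a Gaussian measure to a discrete prior and use the Brenier potential to define a log-concave prior. The resulting EWA satisfies an oracle inequality of the same form as the discrete one. For the lower bound, we observe that the Jacobian of the EWA is the pseudo-posterior covariance divided by $\tau$. An estimator with small variance must have a small Jacobian. But a log-concave measure with small covariance cannot be tilted cheaply towards many different points, so the estimator cannot distinguish many signals.

Section~\ref{sec:not} fixes the notation. Section~\ref{sec:risk} contains the results on the risk of the EWA, and Section~\ref{sec:post} those on the pseudo-posterior. Section~\ref{sec:ex} applies them to sparse vectors and low-rank matrices. Section~\ref{sec:concl} discusses what remains open, and Section~\ref{sec:proofs} contains the proofs.

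\section{Notation}\label{sec:not}

We write $\|\cdot\|$ for the Euclidean norm of a vector or the operator norm of a matrix, $\|\cdot\|_F$ for the Frobenius norm and $B(\theta,\rho)$ for a closed ball. All projections are orthogonal, and the corank of a projection is the dimension of its kernel. The letter $C$ denotes a universal constant that may change from line to line. We write $\KL$ for the Kullback--Leibler divergence and $W_2$ for the Wasserstein distance.

Only the vector $\theta=\X\beta/\sigma$ matters for prediction. We therefore work in the sequence model
\[
y=\theta+\xi,\qquad \xi\sim\mathcal N(0,I_N),\qquad \theta\in K\subset\R^N,
\]
where $\R^N$ may be taken to be the range of $\X$. Risks in \eqref{model} are obtained on multiplying by $\sigma^2/n$. Log-concave priors pass from $\beta$ to $\theta$ through $\X/\sigma$, and back through its pseudoinverse.

A \emph{log-concave prior} $\pi$ is a nonzero measure with density $e^{-V}$ on an affine subspace of $\R^N$, where $V$ is convex with values in $(-\infty,+\infty]$. It may be improper. We set
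\[
\pi_y(dx)\propto e^{-\|y-x\|^2/2\tau}\pi(dx),\qquad m(y)=\int x\,\pi_y(dx),
\]
so that $m(y)$ is the EWA. Our main objects are
\[
R_\tau(K)=\inf_{\pi\text{ log-concave}}\ \sup_{\theta\in K}\E\|m(\theta+\xi)-\theta\|^2,
\qquad \bar R_\tau(K)=\sup_{\|A\|\le1}R_\tau(AK).
\]
The supremum over $N\times N$ matrices $A$ is a supremum over designs. Indeed, if $\sqrt n\beta^\star/\sigma\in K\subset\R^p$ and $\|\X\|\le\sqrt n$, then the set of possible values of $\theta$ is isometric to $AK$, with $A=(\X^\top\X/n)^{1/2}$. When $n\ge p$, every $A$ arises in this way, up to an isometry.

For a nonempty bounded set $K$, let $H(K,\rho)$ be the logarithm of the least number of balls of radius $\rho$ that cover it. Define
\begin{align*}
H_k(K,\rho)&=\min\{H(PK,\rho):\ P\text{ is a projection of corank at most }k\},\\
\Phi_\tau(K)&=\inf_{\rho\ge1}\Big\{\rho^2+H(K,\rho)+\max_{1\le k\le N}\big(\tau^2k\,H_k(K,\rho)^2\big)^{1/3}\Big\}.
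\end{align*}
The logarithmic factors are $\Lambda=\log(eN)$ and $L_K=\log(eN+\diam K)$. We call $K$ a \emph{difference set} if $K=K_0-K_0=\{x-x':x,x'\in K_0\}$ for some set $K_0$. Every symmetric convex set is a difference set, with $K_0=K/2$.

\section{Optimal risk of the EWA with a log-concave prior}\label{sec:risk}

Our main result is the following.

\begin{theorem}\label{thm:main}
For every nonempty bounded set $K\subset\R^N$ and every $\tau\in(0,1]$,
\[
\bar R_\tau(K)\le C\Lambda\,\Phi_\tau(K)\qquad\text{and}\qquad
\Phi_\tau(K)\le CL_K^2\big(1+\bar R_\tau(K-K)\big).
\]
If $K$ is a difference set, and in particular if it is symmetric and convex, then
\[
\frac{\Phi_\tau(K)}{CL_K^2}\le 1+\bar R_\tau(K)\le C\Lambda\,\Phi_\tau(K).
\]
\end{theorem}

For convex $K$, the quantity $\Phi_0(K)$ is the minimax risk over all estimators, up to a factor of order $L_K$ and an additive constant \citep{YB,Neykov}. The theorem thus identifies the obstruction to optimality. To reach a rate $r$, the entropy at scale $\sqrt r$ that lies outside a well-chosen subspace of dimension $k$ must be at most about $r^{3/2}/(\tau\sqrt k)$, for every $k$. This condition is also sufficient.

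The upper bound follows from an oracle inequality, which answers Q2.

\begin{theorem}\label{thm:oracle}
Let $T\subset\R^N$ be finite or countable, let $(w_t)_{t\in T}$ be positive weights with sum at most one, and let $\tau,a>0$. There is a log-concave probability measure $\pi$ whose EWA satisfies, for every $\theta\in\R^N$,
\[
\big(\E\|m(\theta+\xi)-\theta\|^2\big)^{1/2}\le
\inf_{t\in T}\Big\{\|\theta-t\|+\sqrt{2(1+\tau/a)\log(1/w_t)}\Big\}+a\sqrt N .
\]
\end{theorem}

The prior is as follows. Normalise the weights to sum to one, and put
\[
b^2=\frac{\tau}{a(1+a)},\qquad c=\frac1{1+a}.
\]
By the theorem of \citet{Brenier} and \citet{McCann}, there is a convex function $\varphi:\R^N\to\R$ whose gradient maps $\mathcal N(0,(b^2+c^2)I_N)$ to $\sum_tw_t\delta_t$. We take
\begin{equation}\label{prior}
\pi(dx)\propto e^{-U(x)/\tau}dx,\qquad
U(x)=\sup_{z\in\R^N}\Big\{\langle z,x\rangle-\varphi(z)-\frac a2\|z\|^2\Big\}.
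\end{equation}
Thus $U$ is a Moreau envelope of the convex penalty $\varphi^*$. The transport gives this penalty a large subdifferential at every candidate $t$, and large subdifferentials are known to produce good denoisers \citep{OH}. The envelope rounds off each corner into a Gaussian piece on which the pseudo-posterior can be computed. The parameter $a$ trades bias against variance. Other criteria for fitting a regulariser to a distribution are studied by \citet{LOSC}.

The lower bound follows from the next result. It holds for each fixed design and requires no structure of the parameter set.

\begin{theorem}[Fano's inequality for log-concave priors]\label{thm:fano}
Let $\pi$ be a log-concave prior, $\tau\in(0,1]$, $\theta_0\in\R^N$ and $J=\E\nabla m(\theta_0+\xi)$. Let $\rho\ge2$, let $P$ be a projection, and let $T\subset B(\theta_0,4\rho)$ be a nonempty finite set with $\|P(t-t')\|\ge\rho$ for all distinct $t,t'\in T$. If $\E\|m(t+\xi)-t\|^2\le\rho^2/256$ for all $t\in T$, then $\log|T|\le C\rho^2$ and
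\begin{equation}\label{fano}
\log|T|\le\frac{C\Lambda}{\tau}\cdot\frac1{|T|}\sum_{t\in T}\big\langle P(t-\theta_0),JP(t-\theta_0)\big\rangle .
\end{equation}
\end{theorem}

The bound $\log|T|\le C\rho^2$ is the usual Fano inequality. Inequality \eqref{fano} has the same form, with the noise covariance $I_N$ replaced by $\tau J^{-1}$. It is useful because $J$ has to be small.

\begin{prop}\label{prop:J}
The matrix $J$ is symmetric and positive semidefinite, and
\[
\|J\|_F^2\le\E\|m(\theta_0+\xi)-\theta_0\|^2,\qquad
\tau\Tr J\le\E\int\|x-\theta_0\|^2\,\pi_{\theta_0+\xi}(dx).
\]
\end{prop}

\begin{proof}
Differentiation under the integral gives $\nabla m(y)=\Cov(\pi_y)/\tau$. This proves positivity and the second inequality. The map $m$ is Lipschitz, see \eqref{basic} below, so Gaussian integration by parts gives $J=\E[(m(\theta_0+\xi)-\theta_0)\xi^\top]$. The first inequality is then Bessel's inequality for the orthonormal system $\xi_1,\dots,\xi_N$.
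\end{proof}

When $K$ has no preferred direction, the supremum over designs is not needed and only the ordinary entropy appears. We say that $K$ is \emph{irreducible} if it is invariant under a compact group of orthogonal maps with no nontrivial invariant subspace. Examples are the balls of the $\ell_q$ norms, of the Schatten norms, of the max-norm and of the tensor nuclear norm.

\begin{prop}\label{prop:sym}
Let $K$ be bounded, symmetric, convex and irreducible, and let $\tau\in(0,1]$. Put
\[
\Phi^\circ_\tau(K)=\inf_{\rho\ge1}\big\{\rho^2+H(K,\rho)+(\tau^2N H(K,\rho)^2)^{1/3}\big\}.
\]
Then $\Phi^\circ_\tau(K)/(CL_K^2)\le1+R_\tau(K)\le C\Phi^\circ_\tau(K)$. The upper bound holds for every nonempty bounded set.
\end{prop}

This answers Q3. If $\tau^2N\le\Phi_0(K)$, the third term in $\Phi^\circ_\tau$ is at most the sum of the first two. Hence, for every nonempty bounded $K$,
\begin{equation}\label{free}
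R_\tau(K)\le C\Phi_0(K)\qquad\text{whenever}\quad\tau\le\min\big\{1,(\Phi_0(K)/N)^{1/2}\big\}.
\end{equation}
To see what happens at higher temperatures, let $K$ be as in the proposition. Suppose that $H(K,\rho)$ is of order $r(r/\rho^2)^{\alpha/2}$ for $r\le\rho^2\le N$, where $1\le r\le N$ and $\alpha\ge0$. Then $\Phi_0(K)$ is of order $r$, while $1+R_\tau(K)$ is, up to logarithmic factors,
\begin{equation}\label{power}
r\,\max\{1,\tau^2N/r\}^{1/(3+\alpha)} .
\end{equation}
So the threshold in \eqref{free} is sharp. At $\tau=1$, the best posterior mean has a risk equal to a weighted geometric mean of the minimax risk $r$ and the least-squares risk $N$.

\section{Pseudo-posterior concentration}\label{sec:post}

One may wish to use a single draw from the pseudo-posterior instead of its mean. The corresponding optimal risks are
\[
S_\tau(K)=\inf_{\pi\text{ log-concave}}\ \sup_{\theta\in K}\E\int\|x-\theta\|^2\,\pi_{\theta+\xi}(dx),
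\qquad\bar S_\tau(K)=\sup_{\|A\|\le1}S_\tau(AK).
\]
They are governed by the same entropies, combined differently. Set
\begin{align*}
\Psi_\tau(K)&=\inf_{\rho\ge1}\Big\{\rho^2+H(K,\rho)+\max_{1\le k\le N}\tau\sqrt{kH_k(K,\rho)}\Big\},\\
\Psi^\circ_\tau(K)&=\inf_{\rho\ge1}\Big\{\rho^2+H(K,\rho)+\tau\sqrt{NH(K,\rho)}\Big\}.
\end{align*}

\begin{theorem}\label{thm:post}
The prior \eqref{prior} satisfies, for every $\theta\in\R^N$,
\begin{equation}\label{spread}
\Big(\E\int\|x-\theta\|^2\pi_{\theta+\xi}(dx)\Big)^{1/2}\le
\inf_{t\in T}\Big\{2\|\theta-t\|+\sqrt{2(1+\tau/a)\log(1/w_t)}\Big\}+\sqrt{a(a+\tau)N}.
\end{equation}
Moreover, Theorem~\ref{thm:main} and Proposition~\ref{prop:sym} remain true with $R$ replaced by $S$ and $\Phi$ by $\Psi$.
\end{theorem}

In the setting of \eqref{power}, the exponent $1/(3+\alpha)$ becomes $2/(4+\alpha)$. Thus the mean and a random draw cease to be optimal at the same temperature, but above it the mean is better by a power of $\tau^2N/r$. In that range, no bound on the risk of a draw can give the optimal rate of the EWA.

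\section{Sparse vectors and low-rank matrices}\label{sec:ex}

\subsection{An oracle inequality for every design}

We return to model \eqref{model}. For a vector $\beta$ with $s\ge1$ nonzero coordinates, let
\[
h(\beta)=1+s\log(ep/s)+s\log\Big(2+\frac{\|\X\beta\|}{\sigma\sqrt s}\Big),
\]
and put $h(0)=1$.

\begin{cor}\label{cor:sparse}
Let $\X$ be any design, of rank $N\ge1$, and let $\tau,a>0$. There is a log-concave prior such that, for all $\beta^\star\in\R^p$,
\[
\big(\E\,\ell_n(\hat\beta^{\rm EWA},\beta^\star)\big)^{1/2}\le
\inf_{\beta\in\R^p}\bigg\{\ell_n(\beta,\beta^\star)^{1/2}+C\sigma\sqrt{\frac{(1+\tau/a)h(\beta)}n}\bigg\}+a\sigma\sqrt{\frac Nn}.
\]
\end{cor}

The choice $a=\tau$ does not require knowledge of the sparsity. The contribution of the temperature to the risk is then of order $\tau^2\sigma^2N/n$, against $\tau\sigma^2p/n$ in the bound of \citet{DGP}, and no compatibility factor appears. On the other hand, their prior is explicit, and their inequality has leading constant one for the loss itself rather than for its square root.

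\subsection{Optimal rates at every temperature}

For orthonormal designs, the dependence on the temperature can be determined.

\begin{cor}\label{cor:rates}
Let $K$ be the intersection of $B(0,32\sqrt N)$ with one of the following sets:
\begin{itemize}
\item the $s$-sparse vectors of $\R^N$, with $1\le s\le N$, in which case $d=s$;
\item the $m_1\times m_2$ matrices of rank at most $k$, with $1\le k\le m_1\le m_2$, in which case $N=m_1m_2$ and $d=km_2$.
\end{itemize}
Then, for all $\tau\in(0,1]$,
\[
\frac{d+(\tau^2d^2N)^{1/3}}{C\Lambda}\le1+R_\tau(K)\le C\Lambda\big(d+(\tau^2d^2N)^{1/3}\big).
\]
\end{cor}

Up to logarithmic factors, the highest temperature at which some log-concave EWA is rate optimal is therefore $(s/N)^{1/2}$ for vectors and $(k/m_1)^{1/2}$ for matrices. The lower bound covers priors with dependent coordinates and priors tuned with knowledge of $s$ or $k$.

\section{Conclusions}\label{sec:concl}

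We have expressed the statistical price of log-concavity through the entropy of the projections of the parameter set. The price vanishes below the temperature \eqref{free}. Above it, the mean of the pseudo-posterior and a draw from it have different optimal rates, and both are attained by priors obtained from optimal transport.

The results have three limitations. First, the upper and lower bounds differ by logarithmic factors. Second, for a set without symmetries, the lower bound of Theorem~\ref{thm:main} concerns a least favourable design. Theorems~\ref{thm:oracle} and~\ref{thm:fano} apply to each individual design, but we do not claim that they match there. Third, the prior \eqref{prior} depends on the design and may involve exponentially many candidates, so we do not claim that it can be evaluated in polynomial time. It would be interesting to know for which sets the optimal rate is reached by a prior with a short description.

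\section{Proofs}\label{sec:proofs}

\subsection{Known results used in the proofs}

The measure $\pi_y$ is $(1/\tau)$-strongly log-concave. Hence, for all $y,y'$ and every probability measure $\nu$,
\begin{equation}\label{basic}
0\preceq\nabla m(y)=\frac{\Cov(\pi_y)}\tau\preceq I_N,\qquad
\KL(\pi_{y'}\|\pi_y)\le\frac{\|y-y'\|^2}{2\tau},\qquad
W_2^2(\nu,\pi_y)\le2\tau\KL(\nu\|\pi_y).
\end{equation}
The first bound is the Brascamp--Lieb inequality and the third is Talagrand's inequality; see \citet{BGL}. For the second, note that $\KL(\pi_{y'}\|\pi_y)$ is a Bregman divergence of the function $y\mapsto\log\int e^{(\langle y,x\rangle-\|x\|^2/2)/\tau}\pi(dx)$, whose Hessian is $\nabla m/\tau$. We also use the following facts.
\begin{description}
\item[Fano's inequality.] Let $\mu,\nu_1,\dots,\nu_M$ be probability measures with $M\ge2$ and $\KL(\nu_i\|\mu)\le q$. Any test between the $\nu_i$ has average probability of success at most $(q+\log2)/\log M$.
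\item[Reverse hypercontractivity] \citep{Borell}. If $\xi,\xi'$ are independent standard Gaussian vectors, $D$ is a Borel set and $b,c>0$, then
\begin{equation}\label{borell}
\E\log\mathbf P(c\xi+b\xi'\in D\mid\xi)\ge(1+c^2/b^2)\log\mathbf P(c\xi+b\xi'\in D).
\end{equation}
This is the case of exponents $0$ and $b^2/(b^2+c^2)$, applied to the indicator of $D$.
\item[The slicing theorem] \citep{KlL}. A log-concave probability density on $\R^k$ with covariance $\Sigma$ is bounded by $C_0^k/\sqrt{\det\Sigma}$, where $C_0$ is universal.
\item[Gaussian comparison] (\citealp{EL}, in the sharp form stated by \citealp[Theorem 1.2]{Bizeul}). The expected norm of an isotropic log-concave vector in $\R^N$ is at most $C\sqrt\Lambda$ times that of a standard Gaussian vector, for any norm. Consequently, if $Z$ is centred and log-concave with $\Cov(Z)\preceq I_N$, and $v_1,\dots,v_M$ are unit vectors, then
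\begin{equation}\label{EL}
\E\max_{j\le M}|\langle v_j,Z\rangle|\le C\sqrt{\Lambda\log(2M)} .
\end{equation}
\end{description}

\subsection{Proof of Theorem \ref{thm:oracle} and of inequality \eqref{spread}}

We start with a standard consequence of the Pr\'ekopa--Leindler inequality, following the argument of \citet{Maurey}.

\begin{lemma}\label{lem:PL}
If $\gamma$ is a Gaussian measure with covariance $b^2I_N$, $D$ is a nonempty closed set and $a>0$, then
\[
\int\exp\Big(\frac{\dist(z,D)^2}{2(1+a)b^2}\Big)\gamma(dz)\le\gamma(D)^{-1/a}.
\]
\end{lemma}

\begin{proof}
We may assume that $\gamma$ is standard, with density $\phi$. Put $\lambda=a/(1+a)$ and $f(z)=\phi(z)\exp((1-\lambda)\dist(z,D)^2/2)$. The identity
\[
\lambda\|z\|^2+(1-\lambda)\|z'\|^2=\|\lambda z+(1-\lambda)z'\|^2+\lambda(1-\lambda)\|z-z'\|^2
\]
gives $f(z)^\lambda\phi(z')^{1-\lambda}\le\phi(\lambda z+(1-\lambda)z')$ for $z'\in D$. The Pr\'ekopa--Leindler inequality yields $(\int f)^\lambda\gamma(D)^{1-\lambda}\le1$, which is the claim.
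\end{proof}

The function $U$ in \eqref{prior} is finite and convex. Restricting the supremum to unit vectors shows that $U(x)-\|x\|$ is bounded below. So $\pi$ is a log-concave probability measure.

Fix $t\in T$ and let $D=\{z:t\in\partial\varphi(z)\}$. This closed set has measure at least $w_t$ under $\mathcal N(0,(b^2+c^2)I_N)$. We have $\varphi(z)\ge\langle z,t\rangle-\varphi^*(t)$ for all $z$, with equality on $D$. Put $z_x=(x-t)/a$ and $U_t(x)=\varphi^*(t)+\|x-t\|^2/(2a)$. Then
\[
\langle z,x\rangle-\varphi(z)-\frac a2\|z\|^2\le U_t(x)-\frac a2\|z-z_x\|^2,
\]
again with equality on $D$. Taking suprema over $\R^N$ and over $D$, we get
\begin{equation}\label{sandwich}
0\le U_t(x)-U(x)\le\frac a2\dist(z_x,D)^2 .
\end{equation}

Let $y=t+\xi$, and let $\gamma_y$ be the pseudo-posterior obtained with $U_t$ in place of $U$. It is Gaussian, and under it $z_x$ has law $\mathcal N(c\xi,b^2I_N)$. Write $\Delta=(U_t-U)/\tau$, so that $d\pi_y/d\gamma_y\propto e^\Delta$. Since $a/\tau=1/((1+a)b^2)$, inequality \eqref{sandwich} and Lemma~\ref{lem:PL} give
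\[
\KL(\gamma_y\|\pi_y)=\log\int e^\Delta d\gamma_y-\int\Delta\,d\gamma_y
\le-\frac1a\log\mathbf P(c\xi+b\xi'\in D\mid\xi).
\]
By Talagrand's inequality and \eqref{borell},
\begin{equation}\label{W2}
\E\,W_2^2(\gamma_{t+\xi},\pi_{t+\xi})\le\frac{2\tau}a\Big(1+\frac{c^2}{b^2}\Big)\log\frac1{w_t}
\le2\Big(1+\frac\tau a\Big)\log\frac1{w_t}.
\end{equation}
The mean of $\gamma_{t+\xi}$ is $t+ac\,\xi$, and $\E\|ac\,\xi\|^2\le a^2N$. The distance between two means is at most the Wasserstein distance, so
\[
\big(\E\|m(t+\xi)-t\|^2\big)^{1/2}\le\sqrt{2(1+\tau/a)\log(1/w_t)}+a\sqrt N .
\]
By \eqref{basic}, the map $y\mapsto m(y)-y$ is $1$-Lipschitz. Hence $\|m(\theta+\xi)-\theta\|\le\|m(t+\xi)-t\|+\|\theta-t\|$, and Theorem~\ref{thm:oracle} follows.

For \eqref{spread}, note that $\E\,W_2^2(\gamma_{t+\xi},\delta_t)=a^2(b^2+c^2)N\le a(a+\tau)N$. Also $W_2(\pi_{\theta+\xi},\pi_{t+\xi})\le\|\theta-t\|$ by \eqref{basic}. It remains to use \eqref{W2} and the triangle inequality along $\pi_{\theta+\xi},\pi_{t+\xi},\gamma_{t+\xi},\delta_t,\delta_\theta$.\qed

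\subsection{A packing bound for barycentres}

The following statement is a covering estimate for centroid bodies, written in terms of relative entropy. Such estimates are studied by \citet{MMP}. In the isotropic case, one of the same form with a sharper logarithm is given in the recent preprint \citet[Theorem 7.1]{Harge}. We give a separate proof of the version we need, which allows any covariance and any $q\ge1$.

\begin{prop}\label{prop:pack}
Let $\mu$ be a log-concave probability measure on $\R^N$ with $\Cov(\mu)\preceq s^2I_N$. Let $q\ge1$, and let $\nu_1,\dots,\nu_M$ be probability measures with $\KL(\nu_i\|\mu)\le q$ whose barycentres are at mutual distance at least $\delta>0$. There is a universal constant $C_1$ such that
\[
\delta^2\ge C_1\Lambda s^2q\quad\Longrightarrow\quad\log M\le6C_1\Lambda s^2q^2/\delta^2 .
\]
\end{prop}

The proof relies on the fact that the barycentre of $\mu$ can be moved, at nearly the optimal cost, while keeping the covariance bounded.

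\begin{lemma}\label{lem:flat}
Put $\kappa=(150C_0)^2$. Let $\mu$ be a compactly supported log-concave probability measure with $\Cov(\mu)\preceq I_N$, and let $\KL(\nu_0\|\mu)<\infty$. There is a log-concave probability measure $\nu$ with the same barycentre as $\nu_0$, such that $\Cov(\nu)\preceq\kappa I_N$ and $\KL(\nu\|\mu)\le2\KL(\nu_0\|\mu)$.
\end{lemma}

\begin{proof}
We may assume that $\mu$ has a density and that $\nu_0$ has barycentre $0$. Then $0$ is interior to the support of $\mu$. For $v>0$, $\eta\in\R^N$ and $Q\succeq0$, put
\[
F_v(\eta,Q)=-\log\int e^{\langle\eta,x\rangle-\langle Qx,x\rangle/2}\mu(dx)-\frac v2\Tr Q,
\qquad g(v)=\sup_{\eta,Q}F_v(\eta,Q).
\]
By the variational formula for relative entropy, every probability measure $\nu'\ll\mu$ satisfies
\[
F_v(\eta,Q)\le\KL(\nu'\|\mu)+\int\Big(\frac{\langle Qx,x\rangle}2-\langle\eta,x\rangle\Big)\nu'(dx)-\frac v2\Tr Q .
\]
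The choice $\nu'=\nu_0$ shows that $g(v)\le\KL(\nu_0\|\mu)$ for large $v$. Taking $\nu'$ uniform on $B(\epsilon\eta/\|\eta\|,\epsilon)$ with $\epsilon$ small shows that $F_v\to-\infty$ as $\|\eta\|+\Tr Q\to\infty$. So the supremum is attained at some $(\eta,Q)$.

Let $\nu_v\propto e^{\langle\eta,x\rangle-\langle Qx,x\rangle/2}\mu$ be the corresponding log-concave measure. The first-order conditions say that $\nu_v$ is centred, that $\Cov(\nu_v)\preceq vI_N$, and that $\Cov(\nu_v)Q=vQ$. They imply $\KL(\nu_v\|\mu)=g(v)$.

Along an eigenvector of $Q$ with eigenvalue $\lambda>0$, the marginal of $\nu_v$ is $\lambda$-strongly log-concave and has variance $v$. Hence $\lambda v\le1$. If $k$ is the rank of $Q$, we obtain
\begin{equation}\label{step}
g(4v)\ge F_{4v}(\eta,Q)=g(v)-\frac{3v}2\Tr Q\ge g(v)-\frac{3k}2 .
\end{equation}

We claim that $g(v)\ge k\sqrt v/(25C_0)$ for $v\ge\kappa$. Assume $k\ge1$, and let $\mu',\nu'$ be the projections of $\mu,\nu_v$ on the range of $Q$. Write the density of $\mu'$ as $e^{-V_0-V}$, where $V_0$ is a constant and $V$ is convex with $\min V=V(x_0)=0$. Denote differential entropy by $\mathsf h$. We have $V_0\le\mathsf h(\mu')\le\frac k2\log(2\pi e)$, and the slicing theorem gives $\mathsf h(\nu')\ge k\log(\sqrt v/C_0)$. Therefore
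\[
\omega:=\frac{\mathsf h(\nu')-V_0}k\ge\log\frac{\sqrt v}{C_0\sqrt{2\pi e}}\ge3 .
\]
For $\epsilon\in(0,1]$, convexity gives $V(x_0+\epsilon(x-x_0))\le\epsilon V(x)$, so that $\int e^{-\epsilon V}\le\epsilon^{-k}e^{V_0}$. Consequently,
\[
\mathsf h(\nu')\le\epsilon\int V\,d\nu'+k\log(1/\epsilon)+V_0 .
\]
With $\epsilon=e^{1-\omega}$ this reads $\int V\,d\nu'\ge ke^{\omega-1}$. It follows that
\[
g(v)\ge\KL(\nu'\|\mu')=\int V\,d\nu'-k\omega\ge k(e^{\omega-1}-\omega)\ge\frac{ke^\omega}6\ge\frac{k\sqrt v}{25C_0},
\]
as claimed.

Inserting the claim in \eqref{step} gives $g(4v)\ge(1-37.5C_0/\sqrt v)\,g(v)$. We iterate over $v=4^j\kappa$ and use $\sum_{j\ge0}37.5C_0/(2^j\sqrt\kappa)=1/2$. This yields $g(4^j\kappa)\ge g(\kappa)/2$ for all $j$. Hence $g(\kappa)\le2\KL(\nu_0\|\mu)$, and $\nu=\nu_\kappa$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pack}]
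We may assume that $s=1$ and $M\ge2$. Put $u=C_1\Lambda q^2/\delta^2$, so that $u\le q$ by hypothesis. A centred log-concave real variable $Z$ with variance at most one satisfies $\E e^{Z/C}\le2$. By the variational formula, each barycentre is therefore within $C(q+\log2)$ of that of $\mu$. Hence $\delta\le Cq$, and $u\ge1$ if $C_1$ is large.

Replace $\nu_i$ by $(1-u/q)\mu+(u/q)\nu_i$. The divergences are now at most $u$, and the barycentres are separated by $\delta u/q=\sqrt{C_1\Lambda u}$. Suppose that $\log M>6u$. After discarding some of the measures, we may assume that $6u<\log M\le7u$.

Condition all the measures on a large ball. As its radius grows, the divergences, the barycentres and $\Cov(\mu)$ converge to their original values. We may thus assume that $\mu$ has compact support and $\Cov(\mu)\preceq2I_N$, that the divergences are at most $1.1u$, and that the barycentres $z_i$ are separated by $\delta'=\sqrt{C_1\Lambda u}/2$.

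Lemma~\ref{lem:flat} provides log-concave vectors $Z_i$ with mean $z_i$, covariance at most $2\kappa I_N$ and divergence at most $2.2u$ from $\mu$. Consider the test that selects the nearest barycentre. It can fail on $Z_i$ only if
\[
\max_{j\ne i}\Big\langle Z_i-z_i,\frac{z_j-z_i}{\|z_j-z_i\|}\Big\rangle\ge\frac{\delta'}2 .
\]
By \eqref{EL} and Markov's inequality, this has probability at most $C\sqrt{\Lambda u}/\delta'$, which is at most $1/2$ for large $C_1$. But Fano's inequality bounds the probability of success by $(2.2u+\log2)/(6u)<1/2$. This contradiction proves that $\log M\le6u$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fano}}

We may assume that $\theta_0=0$ and $|T|\ge2$. The test that selects the point $t$ with $Pt$ nearest to $Pm(y)$ fails with probability at most $1/64$. Since $\KL(\mathcal N(t,I_N)\|\mathcal N(0,I_N))\le8\rho^2$, Fano's inequality gives $\log|T|\le C\rho^2$.

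Let $v=|T|^{-1}\sum_t\langle Pt,JPt\rangle$ and fix any $\epsilon>256v/\rho^2$. It is enough to show that
\begin{equation}\label{goal}
\log|T|\le C\Lambda\epsilon\rho^2/\tau .
\end{equation}
If $\Lambda\epsilon>1/(32C_1)$, this follows from the previous bound, because $\tau\le1$. Assume from now on that $\Lambda\epsilon\le1/(32C_1)$.

Let $B_\xi$ be the spectral projection of $P\nabla m(\xi)P$ for the eigenvalues larger than $\epsilon$. Then $B_\xi\preceq P\nabla m(\xi)P/\epsilon$, and so
\[
\E\,\frac1{|T|}\sum_{t\in T}\Big(\|B_\xi t\|^2+\|m(t+\xi)-t\|^2\Big)\le\frac v\epsilon+\frac{\rho^2}{256}\le\frac{\rho^2}{128}.
\]
Fix a value of $\xi$ for which the average over $T$ is at most $\rho^2/128$. Let $T'$ be the set of points $t$ for which both $\|B_\xi t\|$ and $\|m(t+\xi)-t\|$ are at most $\rho/8$. By Markov's inequality $|T'|>|T|/2$. In particular $|T'|\ge2$, and hence $\log|T|\le2\log|T'|$.

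Consider the projection $P'=P-B_\xi$. Let $\mu$ and $\nu_t$ be the images of $\pi_\xi$ and $\pi_{t+\xi}$ under $P'$. The measure $\mu$ is log-concave, and \eqref{basic} gives
\[
\Cov(\mu)=\tau P'\nabla m(\xi)P'\preceq\tau\epsilon I_N,\qquad\KL(\nu_t\|\mu)\le8\rho^2/\tau .
\]
For $t\in T'$, the barycentre $P'm(t+\xi)$ of $\nu_t$ is within $\rho/4$ of $Pt$. These barycentres are therefore separated by $\rho/2$. We apply Proposition~\ref{prop:pack} with $s^2=\tau\epsilon$, $q=8\rho^2/\tau$ and $\delta=\rho/2$. Its hypothesis is exactly $\Lambda\epsilon\le1/(32C_1)$, and its conclusion is $\log|T'|\le C\Lambda\epsilon\rho^2/\tau$. This proves \eqref{goal}.\qed

\subsection{Proof of Theorem \ref{thm:main} and of its counterpart in Theorem \ref{thm:post}}

\paragraph{Upper bounds.} Let $h=H(K,\rho)$. Apply Theorem~\ref{thm:oracle} to a minimal $\rho$-net of $K$, with uniform weights and $a=(\tau h/N)^{1/3}$. Apply \eqref{spread} to the same net with $a=(h/N)^{1/2}$. If $h=0$, use a Dirac prior instead. We obtain
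\begin{equation}\label{oneblock}
R_\tau(K)\le C\big(\rho^2+h+(\tau^2Nh^2)^{1/3}\big),\qquad
S_\tau(K)\le C\big(\rho^2+h+\tau\sqrt{Nh}\big).
\end{equation}

Now fix $\rho\ge1$. For $0\le j<\lceil\log_2N\rceil$, let $F_j$ be the kernel of a projection attaining $H_{2^j}(K,\rho)$. For $j=\lceil\log_2N\rceil$, let $F_j=\R^N$. Let $E_0=F_0$, and let $E_j$ be the orthogonal complement of $F_0+\dots+F_{j-1}$ in $F_0+\dots+F_j$. These spaces decompose $\R^N$ orthogonally, and $\dim E_j\le2^j$. For $j\ge1$ the space $E_j$ is orthogonal to $F_{j-1}$, so the projection of $K$ on $E_j$ has entropy at most $H_{2^{j-1}}(K,\rho)$.

Choose a prior on each $E_j$ as in \eqref{oneblock}, and take the product. The pseudo-posterior factorises, so the risks add up. Each block contributes at most $C$ times the expression minimised in $\Phi_\tau(K)$, respectively $\Psi_\tau(K)$. For $E_0$ this follows from $\dim E_0\le1$ and $\tau\le1\le\rho$. Hence $R_\tau(K)\le C\Lambda\Phi_\tau(K)$ and $S_\tau(K)\le C\Lambda\Psi_\tau(K)$.

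Finally, let $\|A\|\le1$. If $P$ and $P'$ are the projections with kernels $F$ and $AF$, then $P'A=P'AP$. Therefore $H_k(AK,\rho)\le H_k(K,\rho)$ for all $k\ge0$, and the bounds extend to $\bar R_\tau$ and $\bar S_\tau$.

\paragraph{Lower bounds.} Put $r=1+\bar R_\tau(K-K)$ and $\rho=16\sqrt r$. Let $\|A\|\le1$. The set $K'=A(K-K)$ contains $0$, and some log-concave prior has risk at most $r$ on it. Let $J$ be the corresponding matrix at $\theta_0=0$. For $0\le k\le N$, let $P$ be the projection whose kernel is spanned by $k$ leading eigenvectors of $J$. By Proposition~\ref{prop:J}, $\|PJP\|\le\sqrt{r/k}$ if $k\ge1$.

Take a maximal subset of $K'\cap B(0,4\rho)$ whose points have $\rho$-separated images under $P$. These images form a $\rho$-net of $P(K'\cap B(0,4\rho))$. Theorem~\ref{thm:fano} gives
\begin{equation}\label{local}
H\big(P(K'\cap B(0,4\rho)),\rho\big)\le h_k,\qquad\text{where}\quad h_0=Cr,\quad h_k=\frac{C\Lambda r^{3/2}}{\tau\sqrt k}\quad(k\ge1).
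\end{equation}

We pass from this local bound to a global one by changing $A$ at each scale. Let $j_0$ be the least positive integer with $2^{j_0}\rho\ge\diam K$, so that $j_0\le CL_K$. Put $\rho_j=2^{j_0-j}\rho$ and fix $k$. We claim that for each $0\le j\le j_0$ there is a projection $Q_j$, of corank at most $jk$, with
\[
H(Q_jK,\rho_j)\le jh_k .
\]
For $j=0$, take $Q_0=I_N$. Suppose that the claim holds for some $j<j_0$, and apply \eqref{local} with $A=(2\rho/\rho_j)Q_j$, which has norm at most one. The set $Q_jK$ is a union of at most $e^{jh_k}$ pieces of diameter at most $2\rho_j$. Each piece lies in a translate of
\[
Q_j(K-K)\cap B(0,2\rho_j)=\frac{\rho_j}{2\rho}\big(K'\cap B(0,4\rho)\big).
\]
Hence $H(PQ_jK,\rho_j/2)\le(j+1)h_k$. Let $Q_{j+1}$ be the projection on the intersection of the ranges of $P$ and $Q_j$. It has corank at most $(j+1)k$, and $Q_{j+1}=Q_{j+1}PQ_j$. This proves the claim for $j+1$.

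Taking $j=j_0$, we get $H_{j_0k}(K,\rho)\le j_0h_k$. In particular, $H(K,\rho)\le Cj_0r$. For $j_0\le l\le N$, use $k=\lfloor l/j_0\rfloor\ge l/(2j_0)$ to obtain
\[
\big(\tau^2l\,H_l(K,\rho)^2\big)^{1/3}\le C\Lambda^{2/3}j_0r .
\]
For $l<j_0$, the same bound follows from $H_l(K,\rho)\le Cj_0r$. Thus $\Phi_\tau(K)\le CL_K^2r$.

For the pseudo-posterior, put instead $r=1+\bar S_\tau(K-K)$. The risk of the mean is at most that of a draw, so Theorem~\ref{thm:fano} still applies. Proposition~\ref{prop:J} now gives $\|PJP\|\le r/(\tau k)$, and \eqref{local} holds with $h_k=C\Lambda r^2/(\tau^2k)$ for $k\ge1$. The same induction yields $\tau\sqrt{lH_l(K,\rho)}\le C\Lambda^{1/2}j_0r$ for all $l$. Hence $\Psi_\tau(K)\le CL_K^2r$.

\paragraph{Difference sets.} If $K=K_0-K_0$, then $H_k(K,2\rho)\le2H_k(K_0,\rho)$ for all $k\ge0$. So $\Phi_\tau(K)\le4\Phi_\tau(K_0)$ and $\Psi_\tau(K)\le4\Psi_\tau(K_0)$. It remains to apply the lower bounds to $K_0$, noting that $L_{K_0}\le L_K$.\qed

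\subsection{Proofs of Proposition \ref{prop:sym} and of the corollaries}

Let $K$ be an irreducible set containing $0$, with group $G$. Put $r=1+R_\tau(K)$ and $\rho=16\sqrt r$. Choose a prior with risk at most $r$ on $K$, and let $J$ be its matrix at $\theta_0=0$. If $T\subset K\cap B(0,4\rho)$ is $\rho$-separated, then so is $gT$ for every $g\in G$.

Apply Theorem~\ref{thm:fano} to $gT$ with $P=I_N$, and integrate over the Haar measure of $G$. The symmetric matrix $\int g^\top Jg\,dg$ commutes with $G$, so it equals $(\Tr J/N)I_N$. Moreover $\Tr J/N\le\sqrt{r/N}$ by Proposition~\ref{prop:J}. Therefore
\begin{equation}\label{irr}
\log|T|\le h:=C\min\Big\{r,\ \frac{\Lambda r^{3/2}}{\tau\sqrt N}\Big\}.
\end{equation}
With $r=1+S_\tau(K)$, the same holds with $h=C\min\{r,\Lambda r^2/(\tau^2N)\}$.

\begin{proof}[Proof of Proposition \ref{prop:sym} and of its counterpart in Theorem \ref{thm:post}]
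The upper bounds are \eqref{oneblock}. For the lower bounds, let $\theta\in K$ and $\rho'\ge4\rho$. By symmetry and convexity, the map $x\mapsto(2\rho/\rho')(x-\theta)$ sends $K\cap B(\theta,\rho')$ into $K\cap B(0,2\rho)$. By \eqref{irr}, the set $K\cap B(\theta,\rho')$ is thus covered by $e^h$ balls of radius $\rho'/2$ centred in $K$. Iteration over dyadic radii gives $H(K,2\rho)\le CL_Kh$. Evaluating the expressions in $\Phi^\circ_\tau$ and $\Psi^\circ_\tau$ at $2\rho$ bounds them by $CL_K^2r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sparse}]
For each set of $s\ge0$ columns of $\X$, fix an orthonormal basis of their span. Give the point with integer coordinates $(z_i)$ in this basis the weight
\[
e^{-1-s}\binom ps^{-1}\prod_i\frac1{e(1+|z_i|)^2},
\]
and add the weights of points that occur several times. Since $\sum_{z\in\mathbb Z}(1+|z|)^{-2}<e$, the total weight is less than one. If $\beta$ has $s$ nonzero coordinates, rounding gives a point $t$ with $\|\X\beta/\sigma-t\|\le\sqrt s/2$. Concavity of the logarithm gives $\log(1/w_t)\le Ch(\beta)$. Now apply Theorem~\ref{thm:oracle} in the range of $\X$.
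\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rates}]
In both cases $H(K,1)\le Cd\Lambda$. For vectors this is the volumetric bound on each support, and for matrices it follows from \citet[Lemma 3.1]{CP}. So \eqref{oneblock} gives the upper bound.

Let $r=1+R_\tau(K)$. If $r\ge N$, the lower bound is immediate. Otherwise $2\rho=32\sqrt r\le32\sqrt N$, and $K$ contains the centred ball of radius $2\rho$ of a $d$-dimensional subspace. This ball has a $\rho$-separated subset with at least $2^d$ points. The set $K$ is irreducible, under signed permutations in the first case and under left and right orthogonal transformations in the second. Hence \eqref{irr} gives $d\le Cr$ and $(\tau^2d^2N)^{1/3}\le C\Lambda^{2/3}r$.
\end{proof}

\end{document}
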